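# Periodic Routing and Scheduling for Urban Air Mobility Fleet Management with Capacity Guarantees at Constant Speed

Claude

*Autonomous unpublished manuscript*

## Abstract

Urban air mobility (UAM) will concentrate many vehicles on a limited network of corridors, so the number of flights that can be safely approved is a central concern. For vehicles that keep a constant speed and never hover, the best general guarantee has been a share of order $1/L$ of the network capacity, where $L$ is the number of junctions on a route. In this study, we propose a periodic routing and scheduling framework that passes this limit. We prove that any family of routes with at most $c$ through each junction has a conflict-free timetable with a period of $4c^2$ headways, regardless of $L$, after each corridor's travel time is adjusted by less than one period. The dependence on $c$ is optimal up to a factor of order $\log^2c$. For almost every placement of the junctions and a sufficiently small separation, a period of at most $6c^2$ headways needs no adjustment at all. The framework thereby attains a share of order $1/\log L$ on arbitrary routes, and a constant share on planar networks of bounded degree when routes may be chosen. The timetable is read from any local minimum of a quadratic energy, which makes it suitable for annealing methods.

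## Introduction

UAM services are expected to carry passengers and cargo along low-altitude corridors that avoid buildings and crowded areas. These corridors form a network in which traffic repeatedly merges and crosses. Strategic deconfliction resolves such encounters before take-off by fixing a route and a departure time for each flight. As demand grows, it becomes important to know how much of the physical capacity this kind of planning can use.

Haba *et al.* proposed a framework for constant-speed vehicles in which, at each update, routes for the pending requests are selected by solving a maximum weighted independent set (MWIS) problem, possibly on a quantum annealer [1]. In simulations of Singapore, it approved more flights than a first-in, first-out rule. The advantage shrank in dense traffic, and the optimization of departure times was left open. Later work has enriched the optimization model, for example with noise and alternative flight paths [2]. In a separate line, the VertiSync policy maximizes throughput in its model for sufficiently large fleets [3]. Such optimality is measured against the best feasible schedule. Our question is how good a feasible schedule can be.

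Scheduling without en-route waiting is known in computer science as direct routing. If routes have at most $L$ junctions and at most $c$ routes share a junction, greedy placement needs a time of order $cL$. Busch *et al.* showed that the greedy bound is optimal in the worst case, and obtained better bounds on special topologies such as trees and meshes [4]. To our knowledge, the resulting share of order $1/L$ remains the best guarantee for general networks. The loss disappears if each vehicle may queue individually along its way [5], but this abandons constant-speed flight. Rhythmic control avoids stops by tuning travel times to a common period [6]. It is built on one-way grids, and turning vehicles change speed individually.

In this study, we show that the factor $L$ can be removed from the period on every network, with no individual en-route control. It suffices to adjust the travel time of each corridor once, equally for all vehicles. On almost every network, even this is unnecessary when the separation is small. Table 1 summarizes the guarantees.

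| Quantity | Previous general guarantee | This study |
|---|---|---|
| Period with $c$ routes per junction | order $cL$ | order $c^2$, nearly optimal |
| Share of capacity, arbitrary routes | order $1/L$ | order $1/\log L$ |
| Share of capacity, planar network of degree $\Delta$, free routes | decreases with network size | order $1/\Delta^2$ |

**Table 1. Guarantees for flights without en-route waiting.** The last column requires either adjusted corridors, or a generic network and a small separation.

The main new ingredient is a rank inequality for the time differences between routes. We combine it with the integer avoidance lemma of Alon, Bucić, and Davies [7] and, for planar networks, with a routing theorem of Séguin-Charbonneau and Shepherd [8]. The idea of exploiting generic delays and coefficients comes from interference alignment in wireless communication [9, 10].

The next section sets up the model, describes the framework, and proves the two lemmas on which it rests. We then derive the guarantees, compare them with the MWIS framework, and examine their sharpness. The last section discusses limitations and open problems.

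## Method

In this section, we describe the airspace model and the construction of periodic timetables.

The routing network is a finite simple graph $G=(V,E)$. Its vertices are junctions, including aerodromes, and its edges are corridors. Corridor $e$ has travel time $\tau_e$ at the cruise speed, and opposite directions use separated lanes. One-way corridors are also allowed, except in Theorem 3. A route is a directed simple path with at least two and at most $L$ junctions. Vehicles never wait after take-off.

Two flights are in conflict if they pass a common junction less than a headway $h$ apart. This rule enforces a distance $s$ under the following geometric conditions. Suppose that corridors meet at angles of at least $\alpha$, that non-adjacent corridors are more than $s$ apart, and that speeds are at least $v$. Vehicles on different corridors at distances $d_1,d_2$ from a shared junction are at least $(d_1+d_2)\sin(\alpha/2)$ apart, and the headway gives $d_1+d_2\ge vh$. Thus $h=s/(v\sin(\alpha/2))$ suffices.

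Let $\lambda_r$ be the long-run number of flights per headway on route $r$. Every conflict-free schedule satisfies

$$
\sum_{r\ni u}\lambda_r\le1\qquad\forall u\in V. \tag{1}
$$

We use this bound as the capacity of the network. It also holds for schedulers that know future requests or allow hovering. We call rates *achievable* if conflict-free schedules can provide them up to an arbitrarily small relative loss.

We consider two regimes.

- In the **trimmed regime**, the travel time of corridor $e$ may be increased by a *trim* $\sigma_e$, common to all vehicles and both directions. A trim can be realized by lengthening the corridor or lowering its speed.
- In the **generic regime**, nothing is adjusted. Instead, the $\tau_e$ are linearly independent over the rationals, and $h$ is below a threshold depending on the network.

With straight corridors, almost every placement of the junctions gives independent travel times. Indeed, a nontrivial rational combination of corridor lengths is real-analytic on the connected set of placements with distinct junctions. It is not identically zero: when one end of a corridor with nonzero coefficient moves through the other end, that corridor gives the only non-differentiable term. Its zero set is therefore null, and there are countably many combinations.

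Given the demand, the framework proceeds as follows:

1. Choose target rates satisfying (1) by linear programming.
2. Split the traffic into route families with few routes per junction, and give each family a share of time.
3. For each family, compute departure and corridor phases by minimizing a quadratic energy.
4. Realize the corridor phases by trims or by the choice of the period.
5. Run each timetable for an epoch, filling its departures with waiting requests. Let the airspace empty before the next epoch.

The time lost between epochs is an arbitrarily small fraction when epochs are long.

We now formulate step 3. Let $R$ be a finite ordered family of routes, with repetitions allowed, and with at most $c$ members through each junction. A *timetable* of period $T$ sends one flight along each member in every period. We measure time in units of $T$ and introduce a departure phase $\phi_r$ for each member and a phase $\theta_e$ for each corridor. Member $r$ passes junction $u$ at phase

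$$
p_r(u)=\phi_r+\sum_{e\text{ on }r\text{ before }u}\theta_e. \tag{2}
$$

Let $\mathcal A$ be the set of distinct linear forms $p_r(u)-p_{r'}(u)$, where $r<r'$ both pass through $u$. Two routes that travel together produce the same form along their common stretch, and it is counted once. Writing $\|z\|$ for the distance from $z$ to the nearest integer, the timetable is conflict-free when $T\ge h$ and $\|f\|\ge h/T$ for all $f\in\mathcal A$.

In an acyclic network, one can fix the corridor phases in topological order. With cycles, changing one phase can disturb encounters that have already been resolved. The following inequality replaces the missing order.

**Lemma 1.** *Over any field of characteristic other than two, every $F\subseteq\mathcal A$ satisfies*

$$
|F|\le c(2c-1)\operatorname{rank}F. \tag{3}
$$

*Proof.* We may assume $c\ge2$. Let $\rho=\operatorname{rank}F$, and solve the equations $f=0$, $f\in F$, by elimination. This expresses $\rho$ variables, the *pivots*, as linear combinations of the remaining *free* variables. Write $\bar p_r(u)$ for (2) after this substitution.

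Delete the pivot corridors from every route. The routes fall into *pieces*, which are subpaths and may be single junctions. For each form in $F$, choose one triple $(u,r,r')$ producing it, and join the pieces of $r$ and $r'$ that contain $u$ by a *link at $u$*. Let $H$ be the graph whose vertices are the pieces and whose $|F|$ edges are the links. By construction:

- (i) Moving along a piece across corridor $e$ adds the free variable $\theta_e$ to $\bar p$.
- (ii) Two pieces linked at $u$ have the same $\bar p$ at $u$.

*Step 1: $H$ is simple.* Links join pieces of different members, so there are no loops. Suppose two pieces are linked at distinct junctions $u$ and $u'$. By (ii), $\bar p(u')-\bar p(u)$ is the same on both. By (i), both pieces use the same corridors between $u$ and $u'$, in the same direction. The two links then represent the same form, a contradiction.

*Step 2: there are few pieces.* Call a piece *initial* if it starts at the origin of a member $r$ whose $\phi_r$ is free. Every other piece either follows a pivot corridor or starts at the origin of a member with a pivot departure phase. Each corridor lies on at most $c$ members, so there are at most $c\rho$ non-initial pieces.

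By (i) and (ii), the coefficient of a free $\phi_r$ in $\bar p$ is constant on each component of $H$. It equals one on the initial piece of $r$ and zero on every other initial piece. Hence each component contains at most one initial piece. If the components have $m_1,m_2,\dots$ vertices, then

$$
\sum_i(m_i-1)\le c\rho. \tag{4}
$$

*Step 3: if a subgraph $H'$ of $H$ has a vertex $\pi$ of degree at least $c$, then deleting at most $c$ vertices disconnects $H'$.* Let $u_1,\dots,u_q$ be the junctions of $\pi$, and let $e_i=u_iu_{i+1}$. All neighbors below are taken in $H'$. Let $i<q$ be the least index such that some neighbor $\pi'$, linked to $\pi$ at or before $u_i$, does not contain $e_i$. If there is no such index, put $i=q$.

Every neighbor linked at or before $u_i$ contains $u_i$. This is clear if it is linked at $u_i$, and otherwise it contains $e_{i-1}$ by minimality. At most $c-1$ pieces other than $\pi$ contain $u_i$. Thus some neighbor $\pi''$ avoids $u_i$. It is linked after $u_i$, so $i<q$, and it does not contain $e_i$.

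Let $U$ be the set of pieces in $H'$ that contain $e_i$, so $|U|\le c$. By (i) and (ii), the coefficient of $\theta_{e_i}$ in $\bar p$ is constant on each component of $H'-U$. Along $\pi$, this coefficient changes only at $e_i$, where it increases by one. Its values on $\pi'$ and $\pi''$ therefore differ, and these pieces lie in different components of $H'-U$.

*Step 4: $H$ is sparse.* Following Mader's argument [11], we show by induction that every subgraph with $m\ge2c-1$ vertices has at most $(2c-1)(m-c)$ edges. For $m=2c-1$, this bound equals $\binom m2$. Let $m\ge2c$. If some vertex has degree at most $2c-1$, we delete it and apply induction.

Otherwise, Step 3 covers the edges by two proper subgraphs with at most $c$ common vertices. Each contains a vertex together with all its neighbors, so their orders $m',m''$ exceed $2c$. The number of edges is at most

$$
(2c-1)(m'+m''-2c)\le(2c-1)(m-c).
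$$

A simple graph with $m<2c-1$ vertices has at most $(2c-1)(m-1)$ edges. Hence this last bound holds for every component of $H$, and (4) gives (3). ∎

Next, we turn the rank inequality into phases. Alon, Bucić, and Davies proved that for any $q$ invertible integer matrices $A_1,\dots,A_q$ of equal size, some real $x$ puts every coordinate of every $A_ix$ at distance at least $1/(2q)$ from the integers [7, Lemma 7]. We use their least-squares argument, whose weights go back to Barthe [12]. We include it in a form showing that any local minimum suffices.

Let $A$ be the integer matrix whose rows are the $n$ forms in $\mathcal A$. We keep a maximal independent set of columns and set the other variables to zero. This preserves all dependencies among the rows $a_1,\dots,a_n$. For positive weights $w_j$ and $y\in(\mathbb Z+\frac12)^n$, define

$$
Q(y)=\min_x\sum_jw_j(a_j\cdot x-y_j)^2, \tag{5}
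$$

and let $x(y)$ be the minimizer. We call $y$ a *local minimum* if no change of one coordinate by $\pm1$ lowers $Q$.

**Lemma 2.** *There are weights for which every local minimum satisfies $\|a_j\cdot x(y)\|\ge1/(4c^2)$ for all $j$. Descent from any starting point reaches a local minimum in finitely many steps.*

*Proof.* Put $k=2c^2$ and $k'=c(2c-1)<k$. For $z\in[0,\infty)^n$, let

$$
M(z)=\sum_je^{z_j}a_ja_j^{\mathsf T},\qquad
\Psi(z)=\frac1k\sum_jz_j-\ln\det M(z). \tag{6}
$$

By the Cauchy–Binet formula and integrality, $\ln\det M(z)\ge\sum_{j\in B}z_j$ for every basis $B$ of rows. For the basis chosen greedily in decreasing order of $z_j$, Lemma 1 gives

$$
\sum_{j\in B}z_j=\int_0^\infty\operatorname{rank}\{a_j:z_j>t\}\,dt\ge\frac1{k'}\sum_jz_j .
$$

Thus $\Psi\to-\infty$ as $z$ grows, and $\Psi$ attains a maximum. There we set $w_j=e^{z_j}$ and $\nu_j=w_ja_j^{\mathsf T}M^{-1}a_j$. Since $\partial\Psi/\partial z_j\le0$, we have $\nu_j\ge1/k$.

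With $W=\operatorname{diag}(w_j)$, the energy is $Q(y)=y^{\mathsf T}(W-WAM^{-1}A^{\mathsf T}W)y$. Let $\xi=y-Ax(y)$. Changing $y_j$ by $\pm1$ changes $Q$ by

$$
w_j(1-\nu_j\pm2\xi_j).
$$

At a local minimum, $|\xi_j|\le(1-\nu_j)/2$. Since $y_j$ is a half-integer, $\|a_j\cdot x(y)\|\ge\nu_j/2\ge1/(4c^2)$.

Finally, $Q$ is a squared distance to the column space of $A$. This subspace is rational, so the image of $\mathbb Z^n$ in the quotient is a lattice. Hence $Q$ takes finitely many values below any bound, and descent terminates. ∎

The procedure is summarized in Algorithm 1.

> **Algorithm 1. Phases for a route family**
>
> **Require:** A family $R$ with at most $c$ members per junction.
> **Ensure:** Phases with $\|f\|\ge1/(4c^2)$ for all $f\in\mathcal A$.
>
> 1. Build $A$, and obtain the weights by maximizing (6).
> 2. Take any $y\in(\mathbb Z+\frac12)^n$, such as a sample from an annealer.
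> 3. While changing one coordinate by $\pm1$ lowers $Q$, make that change.
> 4. Return $(\phi,\theta)=x(y)$.

Replacing $y$ by $y+Az$ with integer $z$ preserves $Q$ and shifts $x(y)$ by $z$. Every local minimum therefore has a representative with all phases in $[0,1)$, for which $|y_j|\le L+\frac12$. Binary expansion then turns (5) into a quadratic unconstrained binary optimization problem with $O(\log L)$ bits per form. The annealer need not find a ground state, because step 3 converts every sample into valid phases.

## Results

In this section, we prove the guarantees of the framework and compare them with those of the baseline methods. We begin with a single timetable. Placing its members greedily needs only a period exceeding $2(c-1)Lh$, since each of at most $(c-1)L$ encounters excludes an interval of length $2h$. The next theorem removes the dependence on $L$.

**Theorem 1.** *Let $R$ be any family of routes with at most $c$ members through each junction.*

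*(a) For every $T\ge4c^2h$, there are trims $0\le\sigma_e<T$ and a conflict-free timetable of period $T$.*

*(b) If the $\tau_e$ are linearly independent over the rationals, there is $h_0>0$, depending only on the network and $c$, with the following property. For every $h\le h_0$, there is a conflict-free timetable of period $T\le6c^2h$ without trims.*

*Proof.* Take the phases from Algorithm 1, and let member $r$ depart at the times $T(\phi_r+j)$, $j\in\mathbb Z$.

For (a), choose $\sigma_e\in[0,T)$ with $\tau_e+\sigma_e\equiv T\theta_e\pmod T$. Member $r$ then passes $u$ at times congruent to $Tp_r(u)$. Different members pass a common junction at least $T/(4c^2)\ge h$ apart, and flights of one member are at least $T$ apart.

For (b), put $\eta=1/(40c^2|V|)$. By Kronecker's theorem, the line $\omega\mapsto(\omega\tau_e)_e$ is dense in the torus $(\mathbb R/\mathbb Z)^E$. By compactness, there is $\Lambda>0$ such that the image of $[0,\Lambda]$ comes within $\eta$ of every point in the maximum norm. By translation, the same holds for every interval of length $\Lambda$.

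Set $h_0=1/(30c^2\Lambda)$. For $h\le h_0$, the interval $[1/(6c^2h),1/(5c^2h)]$ has length at least $\Lambda$. It therefore contains an $\omega$ with $\|\omega\tau_e-\theta_e\|\le\eta$ for all $e$. We take $T=1/\omega$. Each form contains at most $2|V|$ corridor terms, so its distance to the integers remains at least

$$
\frac1{4c^2}-2|V|\eta=\frac1{5c^2}\ge\frac hT .
$$

The timetable is conflict-free. ∎

In both regimes, every member thus receives a rate of at least $1/(6c^2)$. This already handles unequal demands. If $\lambda$ satisfies (1) and uses at most $c$ distinct routes per junction, take $\lceil c\lambda_r\rceil$ copies of route $r$. At most $2c$ copies pass each junction, so one fixed timetable provides the rates $\lambda/(24c)$.

When many routes share a junction, we alternate between sparse families obtained by randomized rounding [13].

**Theorem 2.** *In both regimes, for every $\lambda$ satisfying (1), the rates $\lambda/(48c)$ are achievable on the same routes, where $c=\lceil2\ln(2L)\rceil$. In the trimmed regime, all trims are below $4c^2h$.*

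*Proof.* Independently for each route $r$, sample a Poisson number of copies with mean $c\lambda_r/4$. Delete every copy that passes a junction carrying more than $c$ sampled copies. The surviving family has at most $c$ members per junction.

By (1), the number $X_u$ of sampled copies at junction $u$ is Poisson with mean at most $c/4$. Hence

$$
\Pr[X_u\ge c]\le4^{-c}\,\mathbb E\,4^{X_u}\le4^{-c}e^{3c/4}\le e^{-c/2}\le\frac1{2L}.
$$

For a Poisson variable $N$ of mean $\mu$, we have $\mathbb E[Ng(N)]=\mu\,\mathbb E[g(N+1)]$. The expected number of surviving copies of $r$ is therefore

$$
\frac{c\lambda_r}4\,\Pr[X_u\le c-1\text{ for all }u\in r]\ge\frac{c\lambda_r}8 .
$$

There are finitely many possible surviving families. Give each a share of time equal to its probability, and apply Theorem 1. Route $r$ receives a rate of at least $(c\lambda_r/8)/(6c^2)=\lambda_r/(48c)$. ∎

All rates are scaled by the same factor. The guarantee consequently holds for every nonnegative weighting of routes, including the detour weights of [1].

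On planar networks, choosing the routes removes the logarithm. Let origin–destination pair $k$ have demand $d_k$ per headway. Let $F^*$ be the maximum of $\sum_kf_k$ subject to (1) and $f_k\le d_k$, where $f_k$ is the total rate on all routes of pair $k$. No scheduler can serve more than $F^*$.

We use the theorem of Séguin-Charbonneau and Shepherd [8], which provides an absolute constant $\gamma>0$ with the following property. Suppose a fractional flow in an undirected planar graph sends $f_k\le1$ between each terminal pair and at most two units through each edge. Then at least $\gamma\sum_kf_k$ of the pairs can be joined by paths that use each edge at most twice.

**Theorem 3.** *Let $G$ be planar, with two-way corridors and maximum degree $\Delta$. In both regimes, for any demands, the achievable total rate of served requests is at least*

$$
\frac{F^*}{1+24\Delta^2/\gamma}.
$$

*Proof.* Fix an optimal flow, and write $f(K)=\sum_{k\in K}f_k$. By (1), each pair and each edge carries at most one unit. For any set $K$ of pairs, the cited theorem gives simple routes for at least $\gamma f(K)$ pairs of $K$, with at most $2\Delta$ routes per junction. Theorem 1 serves each of these pairs at rate $\beta=1/(24\Delta^2)$.

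Let $K$ be the set of pairs whose demand is not yet fully served. Allocate time to the corresponding family until another pair becomes fully served or the time shares total one. Update $K$ and repeat, stopping when the shares total one or $f(K)=0$. This takes finitely many rounds.

Let $K'$ be the final set and $S$ the total rate served. If $f(K')>0$, the shares total one, and every family used had at least $\gamma f(K')$ members. Thus $S\ge\beta\gamma f(K')$ in either case. All pairs outside $K'$ are fully served, so also $S\ge F^*-f(K')$. Combining these inequalities gives $F^*\le S(1+1/(\beta\gamma))$. ∎

We next compare these guarantees with the framework of [1]. Its loss can be proportional to $L$ even with exact optimization and frequent updates.

**Proposition 1.** *For every $L\ge3$, there are trees on which the MWIS framework, with any update interval $g<2h$, serves at most a share $1/(L-1)$ of $F^*$. The examples include an open set of travel times.*

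*Proof.* Put $m=L-1$. Take a trunk route $u_0,\dots,u_m$ and crossing routes $(v_i,u_i,v_i')$ for $1\le i\le m$. Let $\tau_{v_iu_i}+h<\tau_{u_0u_1}$, and suppose every route always has a pending request. The crossing routes are disjoint, so $F^*\ge m$.

A trunk flight cannot conflict with a crossing flight that departs at the same time or earlier. Every maximal independent set therefore approves a trunk flight whenever the previous one is at least $h$ ahead. Consecutive trunk flights are then less than $2h$ apart.

After an initial transient, any crossing flight would reach $u_i$ less than $h$ from some trunk flight. That trunk flight departed earlier and is already approved, so the crossing flight is discarded. The long-run total rate is at most one. ∎

On these trees, Theorem 1 with $c=2$ serves all $L$ routes at rate at least $1/24$ each. Our total rate therefore exceeds that of the MWIS framework by a factor of at least $L/24$.

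The next example, a standard crossing pattern, shows why trims or genericity are needed. It is the obstruction to direct routing [4] in our notation.

**Proposition 2.** *There are planar route families with $c=2$ and equal travel times on which no untrimmed schedule exceeds a share $2/(L-2)$ of the capacity, for any $h$.*

*Proof.* On a square grid with travel time $\tau$, let route $i$ run east from $(0,i)$ to $(i,i)$ and then north to $(i,m+1)$, for $1\le i\le m$. Then $L=m+2$, and (1) permits a total rate of $m/2$. A flight on route $i$ departing at $t$ passes $(x,y)$ at time $(t-i\tau)+(x+y)\tau$. Any two routes meet, so the values $t-i\tau$ of all flights must be at least $h$ apart. The total rate is at most one. ∎

After an arbitrarily small generic perturbation of this network, Theorem 1(b) gives a total rate of at least $m/24$ for small $h$.

Finally, we show that the period in Theorem 1 is nearly optimal.

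**Proposition 3.** *For all sufficiently large $b$ and $c=2^b$, there is a route family with at most $c$ members per junction for which every conflict-free timetable has $T>Ph$, where $P=\lfloor c^2/(1280b^2)\rfloor$. This holds for all travel times.*

*Proof.* Concatenate $c$ butterfly networks. Each has $c$ rows and $b$ stages, with exactly one path from each input row to each output row. There are $2bc^2$ corridors and $c(bc+1)$ junctions, and $L=bc+1$.

Choose $N=c^2/2$ routes independently. Each starts in a uniform row and chooses a uniform output row in every butterfly. The load of a junction is binomial with mean $c/2$, and exceeds $c$ with probability at most $(e/4)^{c/2}$. With probability tending to one, all loads are at most $c$.

A timetable with $T\le Ph$ separates the phases at each junction by at least $1/P$. Round every $\phi_r$ and $\theta_e$ modulo one to the nearest multiple of $1/(2PL)$. Each phase (2) moves by at most $1/(4P)$. Dividing the circle into $2P$ equal half-open arcs, no two routes then occupy the same arc at the same junction. For large $b$, the number of rounded choices is

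$$
(2PL)^{N+2bc^2}\le e^{9b^2c^2}.
$$

Fix one choice, and reveal the routes one butterfly at a time. At the output there are $2Pc$ cells, each consisting of a row and an arc. Given the past, each route independently picks one of $c$ cells uniformly. If $k_x$ routes can pick cell $x$, its occupancy is binomial with parameters $k_x$ and $1/c$. The average of $k_x$ over all cells is $N/(2P)=c^2/(4P)\ge2$.

Let $\psi(t)=t-\ln(1+t)$ for $t\ge0$, and $\psi(t)=0$ otherwise. This function is convex and nondecreasing, and $\psi(t)\ge t^2/4$ on $[0,1]$. Cell $x$ receives at most one route with probability

$$
(1-1/c)^{k_x-1}\bigl(1+(k_x-1)/c\bigr)\le e^{-\psi((k_x-1)/c)} .
$$

Occupancy counts of independently placed balls are negatively associated [14]. The probability that all counts are at most one is therefore at most the product of these probabilities. Since $c/(8P)\le1$ for large $b$, Jensen's inequality bounds the product by

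$$
\exp\!\left[-2Pc\,\psi\!\left(\frac c{8P}\right)\right]
\le\exp\!\left[-\frac{c^3}{128P}\right]\le e^{-10b^2c}.
$$

The fixed choice survives all $c$ butterflies with probability at most $e^{-10b^2c^2}$. By the union bound, with probability tending to one no rounded choice survives. A family with the required properties therefore exists. ∎

## Discussion

In this study, we introduced a periodic framework that plans departure times for a constant-speed UAM fleet, and proved guarantees against the physical capacity of the network. The period depends on the number of routes per junction and not on their length. This raises the guaranteed share from order $1/L$ to order $1/\log L$ in general, and to a constant on planar networks of bounded degree. The MWIS framework can lose a factor proportional to $L$ on networks where ours loses only a constant.

These results are theoretical, and we performed no simulation or hardware experiment. Theorem 1(a) applies at any separation and improves on the greedy period once $L>2c^2/(c-1)$. The constants in Theorem 2 improve on the greedy share $1/(2L)$ only for routes with several hundred junctions. We have no useful estimate of the threshold $h_0$ and expect it to be very small, so trimming is the realistic way to use the method.

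The guarantees also concern long-run rates. Alternating between timetables can cause long waits on the ground, so we do not guarantee the 60-second departure window used in [1]. We assume separated lanes for opposite directions, and Theorem 3 does not bound detours. Combining our timetables with short deadlines is a natural next step.

Computation deserves further study as well. Algorithm 1 always terminates, but we have no polynomial bound on its running time, and its weights may exceed the dynamic range of present annealers. Polynomial time is possible at the price of a longer period. By Lemma 1 over $\mathbb F_3$ and Edmonds' matroid partition theorem [15], the forms split efficiently into $k=2c^2$ independent sets $B_0,\dots,B_{k-1}$. Choose an integer vector $x=\sum_i3^ix_i$ digit by digit. Independence lets us choose $x_i$ so that all forms in $B_i$ are nonzero modulo $3^{i+1}$, and later digits preserve this. The phases $x/3^k$ then give a trimmed timetable of period $3^kh$, which is still independent of $L$.

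Two questions remain open. One is whether a period polynomial in $c$ can always be computed in polynomial time. The other is whether the logarithm in Theorem 2 is necessary for arbitrary routes.
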